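\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={7.0in, 9.6in}]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\Large\textbf{Global weak solutions for the fractional KdV equation\\[1mm] with low dispersion}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the equation $\partial_tu+u\partial_xu=|D|^\alpha\partial_xu$ on $\R$ has, for every $0<\alpha\leqslant1/2$ and every square integrable datum, a global weak solution whose $L^2$ norm never exceeds the initial one. For large data this was known only in the $L^2$-subcritical range $\alpha>1/2$.

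In the critical case, which includes the Whitham equation with surface tension, the solution is a vanishing viscosity limit restarted finitely many times. In the supercritical case we combine a nonlinear regularization of the flux with convex integration. The second method also solves the periodic problem for all $0<\alpha<1$. The solutions coincide with the classical one as long as it exists.
\end{abstract}

\noindent\textbf{Key words.} Fractional KdV equation, weak solutions, local smoothing, convex integration.

\section{Introduction}

The subject of this article is the fractional Korteweg--de Vries (fKdV) equation
\begin{equation}\label{fkdv}
\partial_tu+u\partial_xu=|D|^\alpha\partial_xu ,
\end{equation}
where $|D|^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$. It belongs to the family of nonlocal wave models proposed by Whitham \cite{Wh}. The values $\alpha=2$ and $\alpha=1$ give the KdV and Benjamin--Ono equations, and $\alpha=1/2$ reproduces the high frequency dispersion of water waves with surface tension (see Klein, Linares, Pilod, Saut \cite{KLPS}). Smooth solutions conserve the $L^2$ norm. This norm is subcritical for the scaling of \eqref{fkdv} when $\alpha>1/2$, critical when $\alpha=1/2$, and supercritical when $\alpha<1/2$.

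The Cauchy problem is globally well posed in $L^2(\R)$ for $\alpha=1$ by Ionescu, Kenig \cite{IK}, and for $1<\alpha<2$ by Herr, Ionescu, Kenig, Koch \cite{HIKK}. Molinet, Zhu \cite{MZ} obtained uniqueness in the whole class $L^\infty_tL^2_x$ for $55/38<\alpha\leqslant2$. For weaker dispersion, Molinet, Pilod, Vento \cite{MPV1,MPV2} proved global well-posedness for sufficiently regular data when $\alpha>2/3$, and in the energy space $H^{\alpha/2}$ when $\alpha>4/5$. The computations of Klein, Saut \cite{KS} indicate that large smooth solutions blow up when $\alpha\leqslant1/2$, so that weak solutions are needed in this range.

The theory of weak solutions goes back to Saut \cite{S}, who constructed them in the energy space for $\alpha>1/2$, and for $\alpha=1/2$ if the $L^2$ norm is small. Ginibre, Velo \cite{GV1,GV2} extended the local smoothing effect of Kato \cite{K} to \eqref{fkdv} and obtained global weak solutions for all $L^2$ data when $\alpha>1/2$. Both arguments absorb a cubic term by the dispersive one, and both stop at the critical exponent. Linares, Pilod, Saut \cite[Section 1]{LPS} point out that these results are not known for $0<\alpha<1/2$. To our knowledge, global existence for arbitrary $L^2$ data has remained open for every $0<\alpha\leqslant1/2$.

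We establish it here in that whole range, with the energy inequality $\|u(t)\|_{L^2}\leqslant\|u_0\|_{L^2}$. This inequality forces the weak solution to agree with the classical one up to the first singularity, so the result continues every classical solution past blow-up.

For $\alpha=1/2$ we observe that Kato's estimate needs only the loss of $L^2$ mass to be small, and not the mass itself. A viscosity limit is therefore a solution until it has lost a fixed amount of mass, and then we restart it. Finitely many restarts of this kind appear in Struwe \cite{St} for the harmonic map flow and in Tao \cite{T} for the mass-critical Schr\"odinger equation.

For $\alpha<1/2$ we have no compactness for \eqref{fkdv} itself. We replace the flux $u^2/2$ by an unknown $F\geqslant u^2/2$ and remove the gap by oscillations, following the convex integration method of De Lellis, Sz\'ekelyhidi \cite{DS1,DS2}. Wiedemann \cite{W} used that method to solve the Euler equations for all $L^2$ data, with a jump of the energy. The work closest to ours is the recent article of Demmel, Wiedemann \cite{DW}, which removes the jump. As in \cite{DW}, we gain room by restarting a relaxed solution at a time when it has an energy deficit, and by taking convex combinations. For dispersive equations, Christ \cite{C} and Gismondi, Ma, Pathak, Radu \cite{GMPR} constructed nonunique solutions by iterated high frequency perturbations, in classes where the nonlinearity is not integrable.

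The main difficulty on the line is that every error has to be bounded pointwise by an integrable function of $x$. A global mollification with a time-dependent scale creates errors which are linear in $u$, hence only square integrable. We therefore mollify locally, and control the nonlocal term by a pointwise commutator estimate. Local mollification may in turn increase the energy, unless the local mass is continuous in time from one side. We obtain this continuity from a regularized problem with a bounded viscous flux, at the price of an arbitrarily small excess of energy. An alternative (Proposition \ref{alt}) then eliminates the excess.

The article is organized as follows. Section \ref{S2} contains the definitions and the main results. The regularized problem and its uniform estimates are studied in Section \ref{S3}. Section \ref{S4} introduces subsolutions and proves the alternative. In Section \ref{S5} subsolutions are converted into solutions, and in Section \ref{S6} the theorems are proved. Two commutator estimates are collected in the Appendix.

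\section{Formulation of the problem and main results}\label{S2}

Functions of $(t,x)$ are real valued. We write $\|\cdot\|$ for the norm of $L^2(\R)$, $(f,g)=\int fg\,dx$, $\hat f(\xi)=\int e^{-ix\xi}f\,dx$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. The space of weakly continuous functions from an interval $I$ to $L^2$ is denoted by $C_w(I;L^2)$. We fix a nonnegative $\rho\in C_c^\infty(0,1)$ with integral one, and set
\[
\rho_\eps(x)=\eps^{-1}\rho(x/\eps),\qquad w(x)=\frac1{\pi(1+x^2)} .
\]
Note that $0<w\leqslant1$ and $\int w\,dx=1$.

We consider the problem
\begin{equation}\label{eq}
\partial_tu+\partial_x\Big(\frac{u^2}2\Big)=\cL u,\qquad u(0)=u_0\in L^2,\qquad\text{where }\ \widehat{\cL u}=i\omega(\xi)\hat u .
\end{equation}
We assume that $\omega\in C^1(\R)$ is real and odd, that $\omega'$ is locally absolutely continuous, and that for some $0<\alpha<1$
\begin{equation}\label{H}
|\omega'(\xi)|\leqslant C\langle\xi\rangle^\alpha,\qquad \int_\xi^{\xi+1}|\omega''(\zeta)|\,d\zeta\leqslant C,\qquad\forall\xi\in\R .
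\end{equation}
Then $\cL$ is skew-symmetric and $\cL=\partial_xM$, where the symbol $\omega(\xi)/\xi$ of $M$ is bounded by $C\langle\xi\rangle^\alpha$. In the critical case we also assume that, for some $c_0>0$,
\begin{equation}\label{Hc}
|\omega'(\xi)|\geqslant c_0\langle\xi\rangle^{1/2}-C,\qquad\forall\xi\in\R .
\end{equation}

\begin{remark}
Equation \eqref{fkdv} corresponds to $\omega=\xi|\xi|^\alpha$. It satisfies \eqref{H}, and also \eqref{Hc} if $\alpha=1/2$. The Whitham equation with surface tension $b>0$ corresponds to $\omega=-\xi\big((1+b\xi^2)\tanh\xi/\xi\big)^{1/2}$. It satisfies \eqref{H} with $\alpha=1/2$, and \eqref{Hc}.
\end{remark}

\begin{definition}\label{def}
Let $u\in C_w(I;L^2)\cap L^\infty(I;L^2)$ and $F\in L^\infty(I;L^1)$. The pair $(u,F)$ solves the relaxed equation
\begin{equation}\label{rel}
\partial_tu+\partial_xF=\cL u
\end{equation}
on $I$ if, for all $t_1,t_2\in I$ and $\varphi\in C_c^\infty(\R)$,
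\begin{equation}\label{weak}
(u(t_2)-u(t_1),\varphi)=\int_{t_1}^{t_2}\big[(F,\partial_x\varphi)-(u,\cL\varphi)\big]\,dt .
\end{equation}
The function $u$ is a weak solution if $(u,u^2/2)$ solves \eqref{rel}. A weak solution with $u(0)=u_0$ is admissible if $\|u(t)\|\leqslant\|u_0\|$ for all $t\in I$. It is global if $I=[0,\infty)$.
\end{definition}

By density, \eqref{weak} holds for all $\varphi\in H^2$, and $u$ is Lipschitz continuous with values in $H^{-2}$. We now state the results.

\begin{theorem}\label{super}
Assume \eqref{H} with $\alpha<1/2$. For every $u_0\in L^2(\R)$, problem \eqref{eq} has a global admissible weak solution. Moreover, for every $\delta>0$ it has infinitely many global weak solutions with $\|u(t)\|^2\leqslant\|u_0\|^2+\delta$ for all $t$.
\end{theorem}

\begin{theorem}\label{crit}
Assume \eqref{H} with $\alpha=1/2$, and \eqref{Hc}. There is $m_0>0$, depending only on $c_0$, with the following property. For every $u_0\in L^2(\R)$, problem \eqref{eq} has a global admissible weak solution $u$, and there are times $0=T_0<\dots<T_N<T_{N+1}=\infty$ with $N\leqslant\|u_0\|^2/m_0$ such that
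\[
u\in L^2_{loc}\big([T_k,T_{k+1});H^{1/4}_{loc}(\R)\big),\qquad k=0,\dots,N .
\]
\end{theorem}

Definition \ref{def} makes sense on $\T=\R/2\pi\mathbb Z$ as well.

\begin{theorem}\label{per}
Assume \eqref{H} with any $\alpha<1$. For every $u_0\in L^2(\T)$, the periodic problem \eqref{eq} has a global admissible weak solution.
\end{theorem}

\begin{proposition}\label{ws}
If \eqref{eq} has a solution $v\in C([0,T];H^2)$, on $\R$ or on $\T$, then every admissible weak solution with the same datum equals $v$ on $[0,T]$.
\end{proposition}

\begin{remark}
Together with \cite{GV2}, Theorems \ref{super} and \ref{crit} give global weak solutions of \eqref{fkdv} for all $L^2(\R)$ data and all $0<\alpha<1$. In Theorems \ref{super} and \ref{per} we do not assert that the solutions gain local regularity, or that they are vanishing viscosity limits. For $\alpha<1/2$, existence in the smaller class $L^2_{loc}(H^{\alpha/2}_{loc})$ remains open. No uniqueness is claimed beyond Proposition \ref{ws}.
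\end{remark}

\section{The regularized problem and a priori estimates}\label{S3}

Let $\gamma:(0,\infty)\to[0,1]$ be continuous, with $\int_0^\infty\gamma\,dt\leqslant1$, and let $\Psi(p)=p/\langle p\rangle$. For $\nu\in(0,1)$ we consider
\begin{equation}\label{reg}
\left\{
\begin{array}{l}
\partial_tu_\nu+\partial_xF_\nu=\cL u_\nu-\nu\partial_x^4u_\nu,\qquad u_\nu(0)=\rho_\nu*u_0,\\[2mm]
F_\nu=\frac12u_\nu^2+B_\nu\big(2-\Psi(\partial_xu_\nu)\big),\qquad B_\nu=\gamma(t)\big(\frac12u_\nu^2+w\big).
\end{array}\right.
\end{equation}
The saturating viscous flux $\Psi$ is of the type studied by Kurganov, Rosenau \cite{KR}. Since $|\Psi|\leqslant1$, the flux $F_\nu$ lies between $\frac12u_\nu^2+B_\nu$ and $\frac12u_\nu^2+3B_\nu$. For $\gamma=0$, problem \eqref{reg} is an ordinary viscous approximation. Constants in this section do not depend on $\nu$ unless this is indicated, and we omit the index $\nu$ in the proofs.

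\begin{lemma}\label{exist}
Problem \eqref{reg} has a solution $u_\nu\in C([0,\infty);H^1)\cap L^2_{loc}([0,\infty);H^3)$. It satisfies
\begin{equation}\label{en}
\frac12\frac d{dt}\|u_\nu\|^2+\nu\|\partial_x^2u_\nu\|^2+\int B_\nu|\partial_xu_\nu|\,dx\leqslant2\gamma(t)\big(1+\|u_\nu\|^2\big).
\end{equation}
Consequently,
\begin{equation}\label{en2}
1+\|u_\nu(t)\|^2\leqslant(1+\|u_0\|^2)\,e^{4\int_0^t\gamma},\qquad
\int_0^\infty\Big(\nu\|\partial_x^2u_\nu\|^2+\int B_\nu|\partial_xu_\nu|\,dx\Big)dt\leqslant C .
\end{equation}
\end{lemma}

\begin{proof}
The map $u\mapsto F$ is locally Lipschitz from $H^1$ to $L^2$, uniformly in $t$, and
\[
\|e^{t(\cL-\nu\partial_x^4)}\partial_xf\|_{H^1}\leqslant C_\nu t^{-1/2}\|f\|,\qquad0<t\leqslant1 .
\]
The contraction principle gives a local solution in $C([0,T];H^1)$. As $\partial_xF\in L^\infty(0,T;H^{-1})$, the linear parabolic estimate gives $u\in L^2(0,T;H^3)$ and $\partial_tu\in L^2(0,T;H^{-1})$. Hence we may multiply the equation by $u$:
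\[
\frac12\frac d{dt}\|u\|^2+\nu\|\partial_x^2u\|^2=(\partial_xu,F)=-2\gamma\,(w',u)-\int B\,\partial_xu\,\Psi(\partial_xu)\,dx .
\]
Since $p\Psi(p)\geqslant|p|-1$, $\|w'\|\leqslant1$ and $\int B\,dx=\gamma(\frac12\|u\|^2+1)$, we obtain \eqref{en}. The Gronwall inequality gives \eqref{en2}. Finally, the $L^2$ bound implies $\|F\|\leqslant C(1+\|u\|_{H^1})$. By Duhamel's formula the $H^1$ norm cannot blow up, so the solution is global.
\end{proof}

\subsection{Local estimates uniform in $\nu$}

Let $\phi$ be a smooth function with $\phi'\in C_c^\infty(\R)$. Multiplying \eqref{reg} by $\phi u_\nu$, we get
\begin{equation}\label{loc}
\frac12\frac d{dt}\int\phi u_\nu^2\,dx+\nu\int\phi\,|\partial_x^2u_\nu|^2dx=(\phi u_\nu,\cL u_\nu)+(\partial_x(\phi u_\nu),F_\nu)+R_\nu ,
\end{equation}
where $R_\nu=-\nu(2\phi'\partial_xu_\nu+\phi''u_\nu,\partial_x^2u_\nu)$. By interpolation, $|R_\nu|\leqslant C\nu(1+\|\partial_x^2u_\nu\|^{3/2})$. Thus \eqref{en2} and H\"older's inequality give
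\begin{equation}\label{R}
\int_0^T|R_\nu|\,dt\leqslant C_T\,\nu^{1/4}.
\end{equation}

\begin{lemma}\label{unif}
Assume $\alpha<1/2$ and $\gamma>0$, and set $\beta=\max\{2\alpha,1/3\}<1$. Let $I\subset(0,\infty)$ be a compact interval and let $0\leqslant\chi\in C_c^\infty(\R)$. Then
\begin{equation}\label{sm}
\int_I\|\chi u_\nu\|^2_{H^{\alpha/2}}\,dt\leqslant C,
\end{equation}
and for all $t<t'$ in $I$
\begin{equation}\label{one}
(u_\nu^2(t'),\chi)\leqslant(u_\nu^2(t),\chi)+C(t'-t)^{1-\beta}+C\nu^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1.} Put $Y(t)=1+\int(u^2+w)|\partial_xu|\,dx$. As $\gamma$ is bounded from below on $I$, \eqref{en2} gives $\int_IY\,dt\leqslant C$. We have
\[
\|u\|_{L^\infty}^3\leqslant3\int u^2|\partial_xu|\,dx\leqslant3Y .
\]
For $\psi\in C_c^\infty(\R)$, the function $f=\psi u$ satisfies $|\xi\hat f(\xi)|\leqslant\|f'\|_{L^1}\leqslant CY$. Splitting the frequencies at $|\xi|=\Lambda:=Y^2$, we find
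\begin{equation}\label{interp}
\|\psi u\|^2_{H^{\alpha/2}}\leqslant C\big(\Lambda^\alpha\|f\|^2+\Lambda^{\alpha-1}Y^2\big)\leqslant CY^{2\alpha}.
\end{equation}
This proves \eqref{sm}.

\textit{Step 2.} Take $\phi=\chi$ in \eqref{loc}. Write $\chi'=\chi'\psi$, where $\psi\in C_c^\infty(\R)$ equals one on $\supp\chi$. Lemma \ref{kato}, \eqref{H} and \eqref{interp} give $|(\chi u,\cL u)|\leqslant CY^{2\alpha}$. Integrating by parts, we also have
\[
(\partial_x(\chi u),F)=(\chi'u,F)-\frac{1+2\gamma}6(\chi',u^3)-2\gamma\,((\chi w)',u)-\int\chi B\,\partial_xu\,\Psi(\partial_xu)\,dx .
\]
The last integral is nonnegative. The other terms are bounded by $C(1+\|u\|_{L^\infty})\leqslant CY^{1/3}$. Therefore $\frac d{dt}(u^2,\chi)\leqslant CY^\beta+2R_\nu$. H\"older's inequality in time and \eqref{R} yield \eqref{one}.
\end{proof}

\section{Subsolutions of the relaxed equation}\label{S4}

Throughout this section and the next one we assume \eqref{H} with $\alpha<1/2$. We denote by $\Sigma$ the set of non-decreasing functions $\sigma:(0,\infty)\to(0,1]$. Such a function may tend to zero arbitrarily fast as $t\to0$.

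\begin{definition}\label{sub}
A subsolution is a triple $(u,F,G)$ such that $(u,F)$ solves \eqref{rel} on $[0,\infty)$, $F\leqslant G\in L^\infty(0,\infty;L^1)$, and the following holds. There is an exceptional set $Z\subset(0,\infty)$, without accumulation points in $(0,\infty)$, such that on each compact interval $I\subset(0,\infty)\setminus Z$:
\begin{enumerate}
\item[(i)] for some $\theta\in(0,1]$ we have $F\geqslant\frac12u^2+\theta(\frac12u^2+w)$ a.e.\ in $I\times\R$;
\item[(ii)] for each $0\leqslant\chi\in C_c^\infty(\R)$ there is a non-decreasing function $\varpi\geqslant0$ with $\varpi(0+)=0$ such that
\[
(G(t'),\chi)\leqslant(G(t),\chi)+\varpi(t'-t)
\]
for all $t<t'$ in $I$ outside a null set.
\end{enumerate}
\end{definition}

Set $E_0=\frac12\|u_0\|^2$. For $\sigma\in\Sigma$, let $\cA_\sigma$ be the set of subsolutions such that
\[
u(0)=u_0,\qquad\int G(t)\,dx\leqslant E_0+\sigma(t)\quad\text{for a.e. }t>0 .
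\]
By weak continuity, its elements satisfy $\frac12\|u(t)\|^2\leqslant E_0+\sigma(t)$ for every $t>0$.

\begin{lemma}\label{nonempty}
For every $u_0\in L^2$ and $\sigma\in\Sigma$, the set $\cA_\sigma$ contains a subsolution with $Z=\emptyset$.
\end{lemma}

\begin{proof}
Take $\gamma(t)=\kappa e^{-t}t^{-1}\int_0^t\sigma$ with $\kappa\in(0,1)$. The average of $\sigma$ is continuous, positive, non-decreasing and at most $\sigma$. Hence $\gamma$ is allowed in \eqref{reg} and
\begin{equation}\label{gam}
\gamma(t)+\int_0^t\gamma\leqslant2\kappa\sigma(t).
\end{equation}
The solutions $u_\nu$ are bounded in $L^\infty(0,\infty;L^2)$ and uniformly Lipschitz with values in $H^{-4}$. Along a sequence $\nu\to0$ they converge weakly in $L^2$, locally uniformly in time, to some $u\in C_w([0,\infty);L^2)$ with $u(0)=u_0$. In particular, $\chi u_\nu\to\chi u$ in $C([0,T];H^{-1})$ for each $\chi\in C_c^\infty(\R)$. Interpolation with \eqref{sm} shows that $u_\nu\to u$ strongly in $L^2_{loc}((0,\infty)\times\R)$. Passing to a subsequence, we may assume that $u_\nu(t)\to u(t)$ in $L^2_{loc}(\R)$ for a.e.\ $t$, and that $\Psi(\partial_xu_\nu)$ converges weakly-$*$ to a function $z$ with $|z|\leqslant1$. Define
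\[
B=\gamma\big(\tfrac12u^2+w\big),\qquad F=\tfrac12u^2+B(2-z),\qquad G=\tfrac12u^2+3B .
\]
Then $F_\nu\rightharpoonup F$ weakly in $L^1_{loc}((0,\infty)\times\R)$. So \eqref{weak} holds for positive times, and also for $t_1=0$ by continuity.

We have $\frac12u^2+B\leqslant F\leqslant G$, which gives (i). Property (ii) follows from the limit of \eqref{one} and the continuity of $\gamma$. Finally, \eqref{en2} and \eqref{gam} imply
\[
\int G(t)\,dx=\tfrac12(1+3\gamma)\|u(t)\|^2+3\gamma\leqslant E_0+C(1+E_0)\kappa\sigma(t),
\]
and it remains to take $\kappa$ small.
\end{proof}

\begin{lemma}\label{convex}
Let $(u_n,F_n,G_n)$ be a finite or countable family of subsolutions, with $G_n$ bounded in $L^\infty(0,\infty;L^1)$. Suppose that the union of their exceptional sets has no accumulation point in $(0,\infty)$. If $p_n>0$ and $\sum p_n=1$, then $(u,F,G)=\sum p_n(u_n,F_n,G_n)$ is a subsolution. In particular, $\cA_\sigma$ is convex.
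\end{lemma}

\begin{proof}
Equation \eqref{rel} is linear and the series converge uniformly in time. Let $\theta$ be the constant in (i) for $n=1$. Then
\begin{align*}
F-\tfrac12u^2&=\sum p_n\big(F_n-\tfrac12u_n^2\big)+\tfrac12\sum p_n(u_n-u)^2\\
&\geqslant p_1\theta\big(\tfrac12u_1^2+\tfrac12(u_1-u)^2+w\big)\geqslant\tfrac12p_1\theta\big(\tfrac12u^2+w\big).
\end{align*}
In (ii) the moduli $\varpi_n$ may be taken uniformly bounded. Then $\varpi=\sum p_n\varpi_n$ satisfies $\varpi(0+)=0$ by dominated convergence.
\end{proof}

The next result removes the excess $\sigma$.

\begin{proposition}\label{alt}
For every $u_0\in L^2$, at least one of the following statements is true.
\begin{enumerate}
\item[(A)] For some $T>0$, problem \eqref{eq} has a weak solution on $[0,T]$ with $\|u(t)\|=\|u_0\|$ for all $t$.
\item[(B)] There are $\sigma\in\Sigma$ and a subsolution with $u(0)=u_0$ such that $\int G(t)\,dx\leqslant E_0-\sigma(t)$ for a.e.\ $t>0$.
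\end{enumerate}
\end{proposition}

\begin{proof}
For $T>0$ define
\[
\Delta(T)=\inf_{\sigma\in\Sigma}\ \sup\Big\{E_0-\tfrac12\|u(t)\|^2:\ (u,F,G)\in\cA_\sigma,\ 0\leqslant t\leqslant T\Big\}\geqslant0 .
\]
The supremum does not increase when $\sigma$ is decreased.

\textit{Case 1: $\Delta(T)=0$ for some $T$.} We can choose $\sigma_k\in\Sigma$ with $\sigma_{k+1}\leqslant\sigma_k\leqslant1/k$ for which the supremum is at most $1/k$. Thus every element of $\cA_{\sigma_k}$ satisfies
\begin{equation}\label{pinch}
\big|\tfrac12\|u(t)\|^2-E_0\big|\leqslant1/k,\qquad0\leqslant t\leqslant T .
\end{equation}
Pick $(u_k,F_k,G_k)\in\cA_{\sigma_k}$. For $l\geqslant k$, the average of the $k$-th and $l$-th triples belongs to $\cA_{\sigma_k}$. Therefore, on $[0,T]$,
\[
\tfrac18\|u_k-u_l\|^2=\tfrac14\|u_k\|^2+\tfrac14\|u_l\|^2-\tfrac12\big\|\tfrac12(u_k+u_l)\big\|^2\leqslant2/k .
\]
So $u_k(t)$ converges in $L^2$, uniformly on $[0,T]$. Its limit $u(t)$ has norm $\|u_0\|$ by \eqref{pinch}. Moreover $F_k\geqslant\frac12u_k^2$ and $\int(F_k-\frac12u_k^2)\,dx\leqslant2/k$ for a.e.\ $t\leqslant T$. Hence $F_k\to\frac12u^2$ in $L^\infty(0,T;L^1)$, and (A) holds.

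\textit{Case 2: $\Delta(T)>0$ for all $T$.} Fix numbers $0<\delta_n<\min\{1,\Delta(1/n)\}$, $n\geqslant1$. Only after this choice we define
\[
\sigma(t)=\frac14\sum_{n>1/t}2^{-n}\delta_n ,
\]
which belongs to $\Sigma$. By the definition of $\Delta(1/n)$, there are $(u_n,F_n,G_n)\in\cA_\sigma$ and $t_n\in(0,1/n]$ such that $\frac12\|u_n(t_n)\|^2\leqslant E_0-\delta_n$.

We keep this triple on $[0,t_n]$. For $t>t_n$ we replace it by the time translate of a subsolution given by Lemma \ref{nonempty}, for the datum $u_n(t_n)$ and the constant function $\delta_n/2$. The new triple, denoted in the same way, is a subsolution whose exceptional set lies in $(0,1/n]$. It still belongs to $\cA_\sigma$, and
\[
\int G_n(t)\,dx\leqslant E_0-\delta_n/2\qquad\text{for a.e. }t>1/n .
\]
By Lemma \ref{convex}, $(u,F,G)=\sum2^{-n}(u_n,F_n,G_n)$ is a subsolution with datum $u_0$. For a.e.\ $t$ it satisfies
\[
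\int G(t)\,dx\leqslant E_0+\sigma(t)-\frac12\sum_{n>1/t}2^{-n}\delta_n=E_0-\sigma(t).
\]
This is (B).
\end{proof}

\section{Convex integration}\label{S5}

\begin{proposition}\label{ci}
Let $E>0$ and $\sigma\in\Sigma$, and let $(u,F,G)$ be a subsolution with $\int G(t)\,dx\leqslant E-\sigma(t)$ for a.e.\ $t$. Then there are infinitely many global weak solutions $v$ with $v(0)=u(0)$ and $\frac12\|v(t)\|^2\leqslant E$ for all $t$.
\end{proposition}

We work separately on each connected component $J$ of $(0,\infty)\setminus Z$. Fix $\kappa\in(0,1]$ and set $d(t)=\kappa\min\{1,\operatorname{dist}(t,\partial J)\}$. All our perturbations have the form
\begin{equation}\label{pot}
\big(\partial_xV,\ -\partial_tV+\cL V\big).
\end{equation}
Such a pair satisfies \eqref{rel} for any potential $V$.

Let $\cX$ be the set of solutions $(v,H)$ of \eqref{rel} on $J$ which are continuous on $J\times\R$ and satisfy, for some continuous function $\vartheta>0$ on $J$,
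\begin{equation}\label{X}
H-\tfrac12v^2\geqslant\vartheta(t)w(x),\qquad\int H(t)\,dx\leqslant E-\vartheta(t),\qquad\forall(t,x)\in J\times\R .
\end{equation}

\subsection{Local mollification}

\begin{lemma}\label{moll}
There is $(v,H)\in\cX$ such that $\|v(t)-u(t)\|_{H^{-1}}\leqslant d(t)$ for all $t\in J$.
\end{lemma}

\begin{proof}
By (i) and the hypothesis on $G$, there is a continuous $\theta:J\to(0,1]$ such that
\begin{equation}\label{room}
F\geqslant\tfrac12(1+\theta)u^2+\theta w\quad\text{a.e. in }J\times\R,\qquad\int G\,dx\leqslant E-\theta\quad\text{a.e. in }J .
\end{equation}

\textit{Step 1.} We mollify in space and forward in time, setting
\[
f^\eps(t)=\int\rho_{\eps^2}(\tau)\,\rho_\eps*f(t+\tau)\,d\tau .
\]
The pair $(u^\eps,F^\eps)$ is smooth and solves \eqref{rel}. Let $K_\eps$ be the Fourier multiplier with symbol $(\hat\rho(\eps\xi)-1)/(i\xi)$, and define
\begin{equation}\label{W}
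W^\eps(t)=K_\eps u(t)+\int\rho_{\eps^2}(\tau)\int_t^{t+\tau}\rho_\eps*(Mu-F)(t')\,dt'\,d\tau .
\end{equation}
The symbol of $K_\eps$ is bounded by $C\eps$, and $\|\rho_\eps*(Mu-F)\|\leqslant C\eps^{-1}$. Hence $\|W^\eps(t)\|\leqslant C\eps$. We claim that
\begin{equation}\label{Weq}
\partial_xW^\eps=u^\eps-u,\qquad\partial_tW^\eps-\cL W^\eps=F-F^\eps .
\end{equation}
The first identity follows from $\partial_tu=\partial_x(Mu-F)$. It implies that the two sides of the second identity have the same $x$-derivative. After testing in time both sides belong to $H^{-1}(\R)$, so they are equal.

By \eqref{Weq}, $W^\eps$ is bounded in $H^1$ uniformly in $\eps$, and it is Lipschitz in time with values in $H^{-1}$. Since $\alpha<1/2$, we may fix $s\in(\alpha+\frac12,1)$. Interpolation gives
\begin{equation}\label{Ws}
W^\eps\in C(J;H^s),\qquad\sup_t\|W^\eps(t)\|_{H^s}\leqslant C\eps^{1-s}.
\end{equation}

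\textit{Step 2.} We patch these approximations together, as in the argument of Meyers, Serrin \cite{MS}. Let $\chi_i(t,x)=a_i(t)b_i(x)$, $i\geqslant1$, be a locally finite partition of unity on $J\times\R$, where $a_i\in C_c^\infty(J)$ and $b_i\in C_c^\infty(\R)$ take values in $[0,1]$. Given $\eps_i>0$, put
\[
V_i=\chi_iW^{\eps_i},\qquad e_i=(\partial_x\chi_i)W^{\eps_i},\qquad r_i=-(\partial_t\chi_i)W^{\eps_i}+[\cL,\chi_i]W^{\eps_i}.
\]
By \eqref{Weq}, the perturbation \eqref{pot} generated by $V_i$ is
\[
\big(\chi_i(u^{\eps_i}-u)+e_i,\ \ \chi_i(F^{\eps_i}-F)+r_i\big).
\]
We choose $\eps_i$ so small that
\begin{align}
&\|V_i(t)\|\leqslant2^{-i}d(t),\qquad|e_i|+|r_i|\leqslant2^{-i}\theta w/8&&\text{on }J\times\R,\label{c1}\\
&F^{\eps_i}\geqslant\tfrac12(1+\theta/2)(u^{\eps_i})^2+\theta w/2&&\text{on }\supp\chi_i,\label{c2}\\
&(G^{\eps_i}(t),b_i)\leqslant(G(t),b_i)+2^{-i}\theta(t)/8&&\text{for a.e. }t\in\supp a_i .\label{c3}
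\end{align}
This is possible because $\theta$ and $d$ are bounded from below near $\supp a_i$. Indeed, \eqref{c1} follows from \eqref{Ws}, the embedding $H^s\subset L^\infty$ and Lemma \ref{point}, which also show that $e_i$ and $r_i$ are continuous. Inequality \eqref{c2} follows from \eqref{room}, Jensen's inequality and the continuity of $\theta$ and $w$. For \eqref{c3} we use (ii) and the bound of $G$ in $L^\infty(0,\infty;L^1)$, which give
\[
(G^\eps(t),b_i)\leqslant\int\rho_{\eps^2}(\tau)\,(G(t+\tau),b_i)\,d\tau+C_i\eps\leqslant(G(t),b_i)+\varpi_i(\eps^2)+C_i\eps .
\]

\textit{Step 3.} We add all these perturbations to $(u,F)$. With $\bar u=\sum\chi_iu^{\eps_i}$, $e=\sum e_i$ and $r=\sum r_i$, the result is
\[
v=\bar u+e,\qquad H=\sum\chi_iF^{\eps_i}+r .
\]
These functions are continuous, and $|e|+|r|\leqslant\theta w/8$. The series $\sum V_i$ converges in $L^2$ uniformly in time, and the series of fluxes converges in $L^1_{loc}$. Hence \eqref{weak} holds for $(v,H)$, and $\|v(t)-u(t)\|_{H^{-1}}\leqslant d(t)$.

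By \eqref{c2} and convexity, $\sum\chi_iF^{\eps_i}\geqslant\frac12(1+\theta/2)\bar u^2+\theta w/2$. Since $v^2\leqslant(1+\theta/2)\bar u^2+(1+2/\theta)e^2$, we deduce
\[
H-\tfrac12v^2\geqslant\frac{\theta w}2-\frac{3e^2}{2\theta}-|r|\geqslant\frac{\theta w}4 .
\]
From $F\leqslant G$, \eqref{c3} and \eqref{room} we obtain, for a.e.\ $t$,
\[
\int H\,dx\leqslant\sum a_i\,(G^{\eps_i},b_i)+\frac\theta8\leqslant\int G\,dx+\frac\theta4\leqslant E-\frac{3\theta}4 .
\]
By Fatou's lemma the resulting bound holds for every $t\in J$. In particular $v(t)$ is bounded in $L^2$, hence weakly continuous, and \eqref{X} holds with $\vartheta=\theta/4$.
\end{proof}

\subsection{Oscillations and limit transition}

\begin{lemma}\label{osc}
For every $(v_1,H_1)\in\cX$ there is a weak solution $v$ on $J$ such that $\frac12\|v(t)\|^2\leqslant E$ and $\|v(t)-v_1(t)\|_{H^{-1}}\leqslant d(t)$ for all $t\in J$.
\end{lemma}

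\begin{proof}
Let $\cH=L^2(J\times\R;e^{-t}dt\,dx)$. Let $Q_k$ be increasing compact sets whose interiors exhaust $J\times\R$. We construct $(v_k,H_k)\in\cX$ by induction.

\textit{Step 1.} The function $D_k=\sqrt{2H_k}-|v_k|$ is continuous and positive. Choose $A_k\in C_c^\infty(J\times\R)$ with $0\leqslant A_k<D_k$ everywhere and $A_k\geqslant D_k/2$ on $Q_k$. For $\lambda\geqslant1$, the plane wave
\[
W_\lambda=\lambda^{-1}\sin(\lambda x+\omega(\lambda)t)
\]
solves $\partial_tW_\lambda=\cL W_\lambda$. The perturbation \eqref{pot} with $V=A_kW_\lambda$ therefore gives
\begin{align*}
v_{k+1}&=v_k+h_k,\qquad h_k=A_k\cos(\lambda x+\omega(\lambda)t)+(\partial_xA_k)W_\lambda,\\
H_{k+1}&=H_k-(\partial_tA_k)W_\lambda+[\cL,A_k]W_\lambda .
\end{align*}
Both increments vanish outside a compact time interval. By Lemma \ref{point}, $H_{k+1}$ is continuous and
\begin{equation}\label{dH}
|H_{k+1}-H_k|\leqslant C_k\lambda^{\alpha-1}w .
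\end{equation}
On the compact set $\supp A_k$ we have $|v_{k+1}|\leqslant|v_k|+A_k+C_k/\lambda$, and $H_k-\frac12(|v_k|+A_k)^2$ has a positive minimum there. Outside this set $v_{k+1}=v_k$. In view of \eqref{X} and \eqref{dH}, it follows that $(v_{k+1},H_{k+1})\in\cX$ for large $\lambda$.

As $\lambda\to\infty$, the Riemann--Lebesgue lemma gives $h_k\rightharpoonup0$ in $\cH$ and $\|h_k\|_\cH^2\to\frac12\|A_k\|_\cH^2$. Also $\|h_k(t)\|_{H^{-1}}\leqslant\|A_k(t)\|/\lambda$. We fix $\lambda$ so large that, in addition,
\begin{gather}
|H_{k+1}-H_k|\leqslant2^{-k}w,\qquad\|h_k(t)\|_{H^{-1}}\leqslant2^{-k}d(t),\label{i1}\\
\|h_k\|_\cH\geqslant\tfrac12\|A_k\|_\cH,\qquad|(h_k,v_j)_\cH|\leqslant2^{-k}\quad\text{for }j\leqslant k .\label{i2}
\end{gather}

\textit{Step 2.} By \eqref{i1}, $H_k$ converges to some $H$, uniformly and in $L^\infty(J;L^1)$. Likewise $v_k(t)$ converges to some $v(t)$ in $H^{-1}$, uniformly in $t$. The limit satisfies the two required bounds, and $(v,H)$ solves \eqref{rel}.

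For $j<l$, the second inequality in \eqref{i2} gives
\[
\|v_l\|_\cH^2\geqslant\|v_j\|_\cH^2+\|v_l-v_j\|_\cH^2-2^{2-j}.
\]
Since $\|v_l\|_\cH^2\leqslant2E$, this shows first that the norms $\|v_l\|_\cH$ converge, and then that $(v_l)$ is a Cauchy sequence in $\cH$. So $v_k\to v$ and $h_k\to0$ in $\cH$. By \eqref{i2}, $A_k\to0$ in $\cH$, and therefore $D_k\to0$ in $L^2_{loc}(J\times\R)$. This means that $\sqrt{2H}=|v|$ a.e., that is, $H=\frac12v^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ci}]
On each component $J$ we apply Lemma \ref{moll} and then Lemma \ref{osc}. On $Z\cup\{0\}$ we set $v=u$. Then
\[
\|v(t)-u(t)\|_{H^{-1}}\leqslant2\kappa\min\{1,\operatorname{dist}(t,Z\cup\{0\})\}.
\]
So $v$ is continuous on $[0,\infty)$ with values in $H^{-2}$. The bound $\frac12\|v(t)\|^2\leqslant E$ extends to all $t$, and $v$ is weakly continuous in $L^2$. Identity \eqref{weak} with flux $\frac12v^2$ holds on the closure of each component, hence on every compact subinterval of $(0,\infty)$. By continuity it holds on $[0,\infty)$.

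The function $u$ itself is not a weak solution. Otherwise $F-\frac12u^2$, which is positive and integrable in $x$, would be independent of $x$. Letting $\kappa\to0$, we get weak solutions which differ from $u$ and are arbitrarily close to it. Thus there are infinitely many of them.
\end{proof}

\section{Existence of global weak solutions}\label{S6}

\subsection{The supercritical case}

\begin{proof}[Proof of Theorem \ref{super}]
Every $L^2$ datum has an admissible weak solution on some interval $[0,T)$. In case (A) of Proposition \ref{alt} this is immediate, and in case (B) it follows from Proposition \ref{ci} with $E=E_0$.

Order the admissible solutions with datum $u_0$, defined on intervals $[0,T)$, by extension. The union of a chain is again such a solution, so Zorn's lemma provides a maximal one, $u$. Suppose that its lifespan $T$ is finite. Being bounded in $L^2$ and Lipschitz in $H^{-2}$, $u(t)$ has a weak limit $u(T)$ as $t\to T$, and $\|u(T)\|\leqslant\|u_0\|$. An admissible solution with datum $u(T)$ then extends $u$, a contradiction. Hence $T=\infty$.

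For the second assertion, apply Lemma \ref{nonempty} with $\sigma\equiv\min\{1,\delta/4\}$, and then Proposition \ref{ci} with $E=E_0+\delta/2$.
\end{proof}

\subsection{The critical case}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $C_S$ be a constant such that $\|f\|_{L^4}^2\leqslant C_S\|f\|^2_{H^{1/4}}$, and put $m_0=(c_0/C_S)^2$. We use \eqref{reg} with $\gamma=0$, so that $\|u_\nu(t)\|\leqslant\|u_0\|$. Along a sequence $\nu\to0$, $u_\nu$ converges weakly in $L^2$, locally uniformly in time, to some $u\in C_w([0,\infty);L^2)$. The set
\[
\{t\geqslant0:\ \|u(t)\|^2\leqslant\|u_0\|^2-m_0\}
\]
is closed and does not contain $0$. Let $T_1>0$ be its minimum, with $T_1=\infty$ if it is empty.

\textit{Step 1.} Fix $t_0\in[0,T_1)$. The quantity $\|u_0\|^2-2(u(t_0),f)+\|f\|^2$ is smaller than $m_0$ for $f=u(t_0)$. By density, it is smaller than $m_0$ for some $f\in C_c^\infty(\R)$. Hence there is a compact interval $I$, which is a neighbourhood of $t_0$ in $[0,\infty)$, such that for small $\nu$
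\begin{equation}\label{close}
\|u_\nu(t)-f\|^2\leqslant\|u_0\|^2-2(u_\nu(t),f)+\|f\|^2\leqslant m_0,\qquad t\in I .
\end{equation}

\textit{Step 2.} Let $\psi\in C_c^\infty(\R)$, and take $\phi$ in \eqref{loc} with $\phi'=\psi^2$. Now $(\partial_x(\phi u_\nu),F_\nu)=\frac13\int\psi^2u_\nu^3\,dx$. Integrating over $I$ and using \eqref{en2} and \eqref{R}, we get
\[
\Big|\int_I(\phi u_\nu,\cL u_\nu)\,dt\Big|\leqslant C+\frac13\int_I\int\psi^2|u_\nu|^3\,dx\,dt .
\]
The function $\omega'$ is even and continuous, so by \eqref{Hc} it has a constant sign for large $|\xi|$. Lemma \ref{kato} then bounds the left-hand side from below by $\frac{c_0}2\int_I\|\psi u_\nu\|^2_{H^{1/4}}dt-C$. On the other hand, \eqref{close} gives
\[
\int\psi^2|u_\nu|^3dx\leqslant\|\psi u_\nu\|_{L^4}^2\|u_\nu-f\|+\|f\|_{L^\infty}\|\psi u_\nu\|^2\leqslant c_0\|\psi u_\nu\|^2_{H^{1/4}}+C .
\]
Since $\frac12>\frac13$, we conclude that $\int_I\|\psi u_\nu\|^2_{H^{1/4}}dt\leqslant C$ uniformly in $\nu$.

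\textit{Step 3.} By a covering argument, $u_\nu$ is bounded in $L^2_{loc}([0,T_1);H^{1/4}_{loc})$. As in Lemma \ref{nonempty}, it converges strongly in $L^2_{loc}([0,T_1)\times\R)$. So $u$ is an admissible weak solution on $[0,T_1)$ with the stated regularity. If $T_1<\infty$, it is a solution on $[0,T_1]$ by continuity, and $\|u(T_1)\|^2\leqslant\|u_0\|^2-m_0$. We then repeat the construction from the datum $u(T_1)$. Each restart lowers the squared norm of the datum by at least $m_0$, so there are at most $\|u_0\|^2/m_0$ restarts.
\end{proof}

\subsection{The periodic problem and weak--strong uniqueness}

\begin{proof}[Proof of Theorem \ref{per}]
We follow the proof of the first assertion of Theorem \ref{super} on $\T$. We take $w\equiv1/(2\pi)$, and we require (ii) of Definition \ref{sub} only for $\chi\equiv1$. Lemmas \ref{exist} and \ref{convex} and the proof of Proposition \ref{alt} are unchanged. The restriction $\alpha<1/2$ entered only in Lemmas \ref{unif} and \ref{moll}, and it is avoided as follows.

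In place of Lemma \ref{unif}, the frequency splitting \eqref{interp}, with $\psi\equiv1$ and with $1/2$ instead of $\alpha$, gives $\|u_\nu\|^2_{H^{1/4}}\leqslant CY$. This provides the strong convergence in Lemma \ref{nonempty}. Property (ii) follows from $\|u_\nu(t')\|^2\leqslant\|u_\nu(t)\|^2+C(t'-t)$, which is a consequence of \eqref{en}.

In Lemma \ref{moll} we use a partition of unity in time only, that is, $b_i\equiv1$. Then $e_i=0$ and $r_i=-a_i'W^{\eps_i}$. No commutator appears, and \eqref{Ws} with $s=3/4$ suffices for \eqref{c1}. The second identity in \eqref{Weq} must now be checked for the spatial means as well. This follows by differentiating \eqref{W} in time, since the mean of $u$ is constant. Here the symbols of $M$ and $K_\eps$ are defined at $\xi=0$ by continuity.

In Lemma \ref{osc} we take integer frequencies $\lambda$. For smooth periodic $\chi$, the Fourier series gives
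\[
\big|[\cL,\chi]e^{\pm i\lambda x}\big|\leqslant\sum_{n\in\mathbb Z}|\omega(n\pm\lambda)-\omega(\pm\lambda)|\,|\hat\chi(n)|\leqslant C_\chi\lambda^\alpha .
\]
Thus \eqref{dH} holds, and its right-hand side tends to zero as $\lambda\to\infty$ because $\alpha<1$. The gluing in Proposition \ref{ci} and the extension to $[0,\infty)$ are the same as before.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ws}]
We use the relative energy method (see Dafermos \cite{D}). By the equation, $v\in C^1([0,T];L^2)$ and $\|v(t)\|=\|u_0\|$. If $u$ is a weak solution, then $t\mapsto(u(t),v(t))$ is Lipschitz, and \eqref{weak} gives
\[
\frac d{dt}(u,v)=\tfrac12(u^2,\partial_xv)-(u,v\partial_xv)=\tfrac12\big((u-v)^2,\partial_xv\big).
\]
If $u$ is admissible, it follows that
\[
\|u(t)-v(t)\|^2\leqslant2\|u_0\|^2-2(u(t),v(t))\leqslant\int_0^t\|\partial_xv\|_{L^\infty}\|u-v\|^2\,dt' .
\]
The Gronwall inequality yields $u=v$.
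\end{proof}

\appendix
\section{Appendix: commutator estimates}

Both lemmas hold under \eqref{H} for any $0<\alpha<1$. In the first one, $\cL e^{i\eta x}$ means $i\omega(\eta)e^{i\eta x}$.

\begin{lemma}\label{point}
Let $\chi\in C_c^\infty(\R)$, $\eta\in\R$ and $W\in H^s(\R)$ with $s>\alpha+\frac12$. Then the following commutators are continuous functions, and
\[
\big|[\cL,\chi]e^{i\eta x}\big|\leqslant C_\chi\langle\eta\rangle^\alpha w(x),\qquad\big|[\cL,\chi]W(x)\big|\leqslant C_{\chi,s}\|W\|_{H^s}\,w(x).
\]
The constants are controlled by finitely many Schwartz seminorms of $\chi$.
\end{lemma}

\begin{proof}
We have $[\cL,\chi]e^{i\eta x}=e^{i\eta x}k_\eta(x)$, where $\hat k_\eta(\zeta)=i(\omega(\eta+\zeta)-\omega(\eta))\hat\chi(\zeta)$. By \eqref{H},
\[
|\omega(\eta+\zeta)-\omega(\eta)|+|\omega'(\eta+\zeta)|\leqslant C\langle\eta\rangle^\alpha\langle\zeta\rangle^2,\qquad\int|\omega''(\eta+\zeta)|\,|\hat\chi(\zeta)|\,d\zeta\leqslant C_\chi .
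\]
Hence
\[
(1+x^2)|k_\eta(x)|\leqslant\|\hat k_\eta\|_{L^1}+\|\partial_\zeta^2\hat k_\eta\|_{L^1}\leqslant C_\chi\langle\eta\rangle^\alpha .
\]
The second estimate follows by Fourier inversion, since $\int\langle\eta\rangle^\alpha|\hat W(\eta)|\,d\eta\leqslant C_s\|W\|_{H^s}$. Continuity follows by dominated convergence.
\end{proof}

The next lemma is a variant of the commutator expansions of Ginibre, Velo \cite{GV1}.

\begin{lemma}\label{kato}
Let $\phi'=\psi_1\psi_2$ with real $\psi_1,\psi_2\in C_c^\infty(\R)$. For every real $u\in H^2(\R)$,
\[
\big|2(\phi u,\cL u)+\big(\omega'(D)(\psi_1u),\psi_2u\big)\big|\leqslant C\|u\|^2 .
\]
\end{lemma}

\begin{proof}
By skew-symmetry, $2(\phi u,\cL u)=-([\cL,\phi]u,u)$. On the Fourier side, $[\cL,\phi]$ is the integral operator with kernel
\[
\frac1{2\pi}\,\frac{\omega(\xi)-\omega(\eta)}{\xi-\eta}\,\widehat{\phi'}(\xi-\eta).
\]
This is immediate for compactly supported $\phi$. The general case follows by truncating $\phi$ at a scale tending to infinity. Since $\widehat{\phi'}=\frac1{2\pi}\hat\psi_2*\hat\psi_1$, the kernel of $[\cL,\phi]-\psi_2\,\omega'(D)\,\psi_1$ is
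\[
\frac1{(2\pi)^2}\int\hat\psi_2(\xi-\zeta)\,\hat\psi_1(\zeta-\eta)\Big[\frac{\omega(\xi)-\omega(\eta)}{\xi-\eta}-\omega'(\zeta)\Big]d\zeta .
\]
By \eqref{H}, $|\omega'(a)-\omega'(b)|\leqslant C(1+|a-b|)$. So the bracket is bounded by $C\langle\xi-\zeta\rangle\langle\zeta-\eta\rangle$, and the kernel is dominated by an integrable function of $\xi-\eta$. Young's inequality shows that the operator is bounded on $L^2$.
\end{proof}

\end{document}
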